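# A short proof of statistical stability for Benedicks–Carleson Hénon maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Carvalho and Freitas proved that the SRB measure of the Hénon map varies continuously over the Benedicks–Carleson parameters. Their proof matches the Young towers of nearby maps. We give a short proof that uses no tower and no stable manifolds, and that never matches the critical points or itineraries of two maps. A growth estimate shows that all these SRB measures satisfy one inequality with common constants. The inequality passes to limits, and every invariant measure that satisfies it is SRB.

## 1. Introduction

Let $f_{a,b}(x,y)=(1-ax^2+y,\,bx)$, and let $\mathcal{BC}$ be the set of Benedicks–Carleson parameters [BC]. For these parameters $a$ is close to $2$ and $b>0$ is small. We identify a parameter with its map.

A compactly supported invariant probability measure is *SRB* if it has a positive Lyapunov exponent almost everywhere and, for every measurable partition subordinate to the unstable manifolds, its conditional measures are absolutely continuous with respect to arc length. Benedicks and Young [BY1] proved that each $f\in\mathcal{BC}$ has a unique SRB measure $\nu_f$.

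**Theorem.** *The map $\mathcal{BC}\ni f\mapsto\nu_f$ is continuous in the weak\* topology.*

### Previous work

The theorem is due to Alves, Carvalho and Freitas [ACF1]. They start from the horseshoe with infinitely many branches built in [BY2], together with its exponential return time estimate. They show that the critical points, Cantor sets, stable curves and return sets of nearby maps are close. They then take limits of invariant densities on the quotient horseshoes, and lift and saturate the resulting measures.

Their later paper [ACF2] puts this method in an abstract setting and adds continuity of the entropy. For Hénon maps, its hypotheses are verified by [ACF1, §§6–8]. I know of no other proof.

There are general criteria for a limit of SRB measures to be SRB, such as [LTTY, Proposition 1.10]. That criterion assumes convergence of the Lyapunov exponents, which is not known beforehand here. The stochastic stability theorem of [BV] concerns absolutely continuous noise and does not cover deterministic perturbations.

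### What is new

The contribution is the proof, which has two parts.

1. We define a domination property of measures that is closed under joint limits of the map and the measure, and that implies the SRB property (§3).
2. We prove that it holds with constants independent of $f\in\mathcal{BC}$ (§4). The main step is a recursion $Z_{k+1}\le Z_k/2+\mathrm{const}$.

About Hénon maps we use only the basic expansion and distortion estimates along the unstable manifold of the fixed point, and uniqueness of the SRB measure. These come from [BC, BY1] and are also inputs to [ACF1]. We use none of the results proved in [ACF1, ACF2], and neither the horseshoe nor the return time estimate of [BY2]. The uniform tail estimate that we need is proved here. Continuity of the entropy follows with little extra work (§6).

### Ideas taken from elsewhere

Averaging the images of arc length on an unstable curve is classical [PS, BY1]. The sets $U_K$ below are a stripped-down form of the compact families of standard pairs used in [CDP] to construct SRB measures for one map. The recursion is in the spirit of the Lasota–Yorke inequality [LaY] and of Chernov's growth lemmas [CM]. Identifying a limit measure by uniqueness is standard, and is also done in [ACF1].

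## 2. The facts we use

Let $f\in\mathcal{BC}$, and let $W$ be the unstable manifold of the fixed point $z^*\approx(1/2,b/2)$. It lies in the square $D=[-1.1,1.1]^2$, on which $\|Df\|\le5$. Let $\tau$ be the unit tangent vector to $W$, and put
$$J_k(z)=|Df^k(z)\tau|.$$
A *segment* is a connected arc $\gamma\subset W$. Its length is $|\gamma|$ and its arc length measure is $\ell_\gamma$. Partitions of segments are understood up to countable sets.

The *critical strip* is $S=(-\delta,\delta)\times\mathbb R$, where $\delta=e^{-\Delta}$. An orbit in $W$ is *free* up to and including its first visit to $S$. A free point $z\in S$, called a *free return*, starts a *bound period* of length $p(z)$. The point $f^{p(z)}(z)$ is free again, and the pattern repeats. A segment is free if all its points are free.

The following facts are from [BC, BY1]. They are also surveyed in [BY2, §1] and [ACF1, §3]. There are constants $c>0$ and $C\ge1$ such that the following hold.

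**(F1) Slope** [BY1, Lemma 1]. A free segment is a graph over an interval of the $x$-axis, with slope at most $2b/\delta\le1$ in absolute value.

**(F2) Expansion outside the strip** [BY1, §1.2.3 and Corollary 1]. If $z$ is free and $z,\dots,f^{k-1}z\notin S$, then $J_k(z)\ge\delta e^{ck}$. If also $f^kz\in S$, then $J_k(z)\ge e^{ck}$.

**(F3) Bound periods** [BY1, Lemma 7 and Corollary 1]. A free segment in $S$ is partitioned into subsegments, called *cells*, each with an integer *depth* $d\ge\Delta-1$. There are at most $2d^2$ cells of depth $d$, and their total length is at most $3e^{-d}$. On a cell of depth $d$ the bound period $p$ is constant, and
$$d/3\le p\le 6d,\qquad J_p\ge e^{cp}.$$

This is the usual partition $\{I_{\pm d,j}\}$, with the usual convention that $p$ is constant on its elements. On each side of the binding critical point, the range of horizontal distances $(e^{-d-1},e^{-d}]$ is cut into $d^2$ equal parts. We have weakened the standard bounds $d/2\le p\le5d$.

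**(F4) Distortion** [BY1, Proposition 2]. Let $\omega\subset S$ be a free segment. Suppose that all its points have the same free return times before time $n$, and that at each of these times the image of $\omega$ lies in one cell. Then $\sup_\omega J_n\le C\inf_\omega J_n$.

**(F5) Uniqueness** [BY1, main theorem]. The map $f$ has a unique SRB measure.

The constants $c,\delta,C$ are those of the Benedicks–Carleson construction and are common to all $f\in\mathcal{BC}$. The earlier proof uses the same uniformity; for $C$, see the proof of [ACF1, Lemma 6.1].

As always in this theory, $c$ does not depend on $\delta$, and $\delta$ is fixed sufficiently small before the parameters are selected. Put
$$N=\lceil 2\Delta/c\rceil,\qquad r=\delta\,5^{-N}.$$
We use the smallness of $\delta$ through the inequality
$$\delta+N\sum_{d\ge\Delta-1}2d^2e^{-cd/3}\le\frac12, \tag{1}$$
whose left side tends to $0$ as $\delta\to0$.

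Finally, we choose a starting segment. The nearly horizontal arc of $W$ that leaves $z^*$ to the left crosses $S$, and all preimages of this crossing lie in $\{x>1/4\}$. Let $\omega_0\subset S$ be a segment of length $r$ in this crossing. It is free, and (F2) gives
$$|Df^{-j}(z)\tau|\le e^{-cj}\qquad(z\in\omega_0,\ j\ge0). \tag{2}$$
Define the probability measures
$$m=\frac1r\,\ell_{\omega_0},\qquad \mu_n^f=\frac1n\sum_{t=0}^{n-1}f^t_*m .$$

## 3. A closed condition that implies the SRB property

In this section $f$ and $f_n$ are arbitrary Hénon maps with $0<b<1$. If $f_n\to f$, then $f_n^j\to f^j$ locally uniformly for every $j\in\mathbb Z$.

Let $\pi(x,y)=x$. For an integer $K\ge1$, let $M_K$ be the set of Borel measures $\eta$ on $D$ with $\pi_*\eta\le K\,\mathrm{Leb}$. It is compact and metrizable in the weak\* topology. Let $U_K(f)$ be the set of those $\eta\in M_K$ that satisfy
$$|f^{-j}z-f^{-j}z'|\le Ke^{-j/K}|z-z'|\qquad(z,z'\in\operatorname{supp}\eta,\ j\ge0). \tag{3}$$
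The zero measure belongs to $U_K(f)$.

**Definition.** A probability measure $\mu$ on $D$ is *$(K,\varepsilon)$-dominated for $f$* if
$$\mu\le\sum_{l=0}^{K}f^l_*\Big(\int\eta\,dP(\eta)\Big)+\rho \tag{4}$$
for some Borel probability $P$ on $U_K(f)$ and some measure $\rho$ on $D$ of mass at most $\varepsilon$.

**Lemma 1.** *Suppose that $f_n\to f$ and $\mu_n\to\mu$, and that each $\mu_n$ is $(K,\varepsilon)$-dominated for $f_n$. Then $\mu$ is $(K,\varepsilon)$-dominated for $f$.*

*Proof.* If $\sigma_n\to\sigma$ are finite measures on a compact metric space, then $\liminf\sigma_n(V)\ge\sigma(V)$ for open sets $V$. Hence every point of $\operatorname{supp}\sigma$ is a limit of points of $\operatorname{supp}\sigma_n$. We use this twice.

First, if $\eta_n\in U_K(f_n)$ and $\eta_n\to\eta$, then (3) passes to the limit for each $j$, so $\eta\in U_K(f)$. In particular each set $U_K(f)$ is closed.

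Second, let $P_n,\rho_n$ be as in (4) for $\mu_n$. Pass to a subsequence along which $P_n\to P$ on $M_K$ and $\rho_n\to\rho$ on $D$. Each $\eta\in\operatorname{supp}P$ is a limit of measures $\eta_n\in\operatorname{supp}P_n\subset U_K(f_n)$. So $P$ is carried by $U_K(f)$. Also $\rho(D)\le\varepsilon$.

Let $\varphi\ge0$ be continuous on $\mathbb R^2$. The continuous functions $\eta\mapsto\int\varphi\circ f_n^l\,d\eta$ converge uniformly on $M_K$ to $\eta\mapsto\int\varphi\circ f^l\,d\eta$. Thus (4), tested against $\varphi$, passes to the limit. ∎

**Lemma 2.** *Let $\mu$ be an $f$-invariant probability on $D$. Suppose that for each $\varepsilon>0$ there is a $K$ such that $\mu$ is $(K,\varepsilon)$-dominated for $f$. Then $\mu$ is SRB.*

*Proof.* Put $U=\bigcup_KU_K(f)$. By (4), for every Borel set $E$,
$$\eta(f^{-l}E)=0\ \text{ for all }\eta\in U,\ l\ge0\quad\Longrightarrow\quad\mu(E)=0. \tag{5}$$

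*Positive exponent.* A measure $\eta\in U$ has no atoms, so each $z\in\operatorname{supp}\eta$ is a limit of other points $z'$ of the support. Let $v$ be a limit point of the unit vectors $(z'-z)/|z'-z|$. By (3), $|Df^{-j}(z)v|\le Ke^{-j/K}$ for all $j$. So $\operatorname{supp}\eta$ misses the invariant set of Oseledets regular points that have no positive exponent. By (5), that set is $\mu$-null.

The two exponents add up to $\log b<0$, so exactly one is positive. By Pesin's unstable manifold theorem [R], for $\mu$-almost every $z$ the set
$$W^u(z)=\Big\{z':\ \limsup_{j\to\infty}\tfrac1j\log|f^{-j}z-f^{-j}z'|<0\Big\}$$
is an injectively immersed $C^1$ curve.

*Absolute continuity.* Let $\mathcal H^1$ be one-dimensional Hausdorff measure. For a finite measure $\sigma$ on $\mathbb R^2$ put
$$E_\sigma=\Big\{z:\ \limsup_{n\to\infty}2^n\sigma\big(B(z,2^{-n})\big)=\infty\Big\}.$$
The standard density theorem [M, Theorem 6.9] shows that $\mathcal H^1(E_\sigma)=0$, and that $\sigma\ll\mathcal H^1$ outside $E_\sigma$.

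Let $\xi$ be a measurable partition subordinate to the unstable manifolds, with conditional measures $\mu_z$. Choose a Borel set $X$ of full measure on which $z\mapsto\mu_z$ is Borel and such that, for $z\in X$:

- $W^u(z)$ is a curve as above;
- $\xi(z)$ lies in $W^u(z)$ and contains an open arc of it;
- $\mu_z$ depends only on $\xi(z)$ and is carried by it.

Consider the Borel set $E=\{z\in X:z\in E_{\mu_z}\}$. It meets each atom of $\xi$ in an $\mathcal H^1$-null set. For $z\in X$, the atoms that meet $E\cap W^u(z)$ contain disjoint arcs of $W^u(z)$, so there are only countably many of them. Hence $\mathcal H^1(E\cap W^u(z))=0$.

Let $\eta\in U$ and $l\ge0$. If $f^l(\operatorname{supp}\eta)$ contains a point $z\in E$, then it lies in $W^u(z)$, by (3). So in all cases $\mathcal H^1(E\cap f^l(\operatorname{supp}\eta))=0$. The map $\pi\circ f^{-l}$ is locally Lipschitz, so $\pi(f^{-l}E\cap\operatorname{supp}\eta)$ is Lebesgue null. Since $\pi_*\eta\ll\mathrm{Leb}$, we get $\eta(f^{-l}E)=0$.

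By (5), $\mu(E)=0$. Thus almost every $\mu_z$ is carried by $(X\cap\xi(z))\setminus E$, which is disjoint from $E_{\mu_z}$. Therefore $\mu_z\ll\mathcal H^1$, and on $W^u(z)$ the measure $\mathcal H^1$ is arc length. ∎

## 4. Uniform domination

**Proposition 3.** *For every $\varepsilon>0$ there is $K(\varepsilon)$ such that $\mu_n^f$ is $(K(\varepsilon),\varepsilon)$-dominated for $f$, for all $f\in\mathcal{BC}$ and all $n\ge1$.*

Fix $f\in\mathcal{BC}$. The constants $A,B,B',\kappa,\theta$ below depend only on $c,\delta,C$.

### One step

For a free point $z$, let $q(z)\in\{0,1,\dots,\infty\}$ be the first time at which its orbit is in $S$. Define
$$T(z)=\begin{cases}N&\text{if }q(z)\ge N,\\ q(z)+p(f^{q(z)}z)&\text{if }q(z)<N,\end{cases}\qquad\quad G(z)=f^{T(z)}(z).$$
Then $T\ge1$, and $G(z)$ is free. Call a segment *short* if it is free and has length at most $r$.

**Lemma 4.** *A short segment $\gamma$ has a partition into segments $I$, called branches, such that either $q\ge N$ on $I$, or $q<N$ is constant on $I$ and $f^qI$ lies in one cell. In particular, $T$ is constant on $I$ and $G(I)$ is a free segment. Moreover:*

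**(a)** $J_T\ge e^{cT/2}$;

**(b)** $\sum_I\sup_I(1/J_T)\le1/2$;

**(c)** $\ell_\gamma\{T>s\}\le Ae^{-s/6}$ *for all $s\ge0$, where $A=5Ne^{N/6}$.*

*Proof.* For $0\le i\le N$ let $\gamma_i=\{z\in\gamma:q(z)\ge i\}$. We check by induction that each $\gamma_i$ is connected, possibly empty. If $\gamma_i$ is connected, then $f^i\gamma_i$ is a free segment of length at most $5^ir\le\delta$. It is a graph and $S$ has width $2\delta$, so its parts inside and outside $S$ are both connected. The outside part is $f^i\gamma_{i+1}$, so $\gamma_{i+1}$ is connected.

The branches are $\gamma_N$ and, for each $i<N$, the $f^i$-preimages of the cells of the free segment $f^i\gamma_i\cap S$.

On $\gamma_N$, (F2) and the choice of $N$ give
$$J_N\ge\delta e^{cN}\ge e^{cN/2}\ge1/\delta.$$
On a branch that enters a cell of depth $d$ at time $i$, (F2) and (F3) give
$$J_T\ge e^{ci}e^{cp}=e^{cT}\ge e^{cd/3}.$$
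This proves (a). It also bounds the sum in (b) by the left side of (1).

Part (c) is trivial for $s<N$. If $T(z)>s\ge N$, then $z$ enters a cell of depth $d>(s-N)/6$ at some time $i<N$, and $J_i(z)\ge1$. Hence
$$\ell_\gamma\{T>s\}\le N\sum_{d>(s-N)/6}3e^{-d}\le Ae^{-s/6}.\qquad∎$$

### Many steps

On $\omega_0$ put $T_k=T\circ G^k$ and $t_k=T_0+\dots+T_{k-1}$, so that $G^k=f^{t_k}$. We define partitions $\mathcal P_k$ of $\omega_0$ into segments $\omega$ such that $T_0,\dots,T_{k-1}$ are constant on $\omega$ and $G^k\omega$ is short.

Start with $\mathcal P_0=\{\omega_0\}$. Given $\omega\in\mathcal P_k$, split $G^k\omega$ into its branches $I$. Whenever $|G(I)|>r$, chop $G(I)$ into pieces with lengths in $[r/2,r]$. Pulling all the pieces back to $\omega_0$ gives $\mathcal P_{k+1}$.

By construction, (F4) applies to each $\omega\in\mathcal P_k$ with $n=t_k$. Give $\omega$ the weight $w(\omega)=\sup_\omega(1/J_{t_k})$. A change of variables gives
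$$G^k_*(m|_\omega)\le\frac{w(\omega)}r\,\ell_{G^k\omega}. \tag{6}$$

**Lemma 5.** *For all $k\ge0$, we have $Z_k:=\sum_{\omega\in\mathcal P_k}w(\omega)\le4C$.*

*Proof.* By the chain rule and Lemma 4(b), the elements of $\mathcal P_{k+1}$ that were not produced by chopping have total weight at most $Z_k/2$. If $\omega\in\mathcal P_{k+1}$ was produced by chopping, then (F4) gives
$$\frac r2\le|G^{k+1}\omega|\le\frac{C|\omega|}{w(\omega)}.$$
These elements are disjoint in $\omega_0$, so their total weight is at most $2C|\omega_0|/r=2C$. Thus $Z_{k+1}\le Z_k/2+2C$. Since $Z_0=1$, the lemma follows. ∎

Combining (6), Lemma 5 and Lemma 4(c) gives the uniform tail estimate
$$m\{T_k>s\}\le Be^{-s/6}\qquad(k\ge0,\ s\ge0), \tag{7}$$
where $B=4CA/r$.

### Backward contraction

Put $\kappa=c/4$ and $\theta=\kappa/\log5$. Given an integer $L\ge1$, call $\omega\in\mathcal P_k$ *good* if
$$T_{k-i}\le L+\theta i\ \text{ on }\omega\qquad(1\le i\le k).$$
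Let $Y_k$ be the union of the elements of $\mathcal P_k$ that are not good. By (7),
$$m(Y_k)\le\sum_{i\ge1}Be^{-(L+\theta i)/6}=B'e^{-L/6}. \tag{8}$$

**Lemma 6.** *If $\omega\in\mathcal P_k$ is good and $z\in G^k\omega$, then $|Df^{-j}(z)\tau|\le5^Le^{-\kappa j}$ for all $j\ge0$.*

*Proof.* Let $s_i=t_k-t_{k-i}$, evaluated on $\omega$, for $0\le i\le k$. By Lemma 4(a),
$$|Df^{-s_i}(z)\tau|\le e^{-2\kappa s_i}.$$
For $j\ge s_k$ the claim follows from this and (2), and for $j=0$ it is trivial.

Otherwise choose $i$ with $s_{i-1}<j\le s_i$. Since $s_{i-1}\ge i-1$, we have $i\le j$. So $s_i-j<T_{k-i}\le L+\theta j$. Going back $s_i$ iterates and then forward $s_i-j$ iterates gives
$$|Df^{-j}(z)\tau|\le5^{s_i-j}e^{-2\kappa s_i}\le5^{L+\theta j}e^{-2\kappa j}=5^Le^{-\kappa j}.\qquad∎$$

### Proof of Proposition 3

For almost every $z\in\omega_0$, each time $t<n$ has the form $t_k(z)+l$ with $k<n$ and $0\le l<T_k(z)$. Therefore
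$$\mu^f_n\le\frac1n\sum_{k<n}\sum_{l\ge0}f^l_*G^k_*\big(m|_{\{T_k>l\}}\big).$$
Let $\rho$ be the part of the right side consisting of the terms with $l\ge L$, together with the contributions of the sets $Y_k$ to the terms with $l<L$. By (7) and (8),
$$\rho(D)\le\sum_{l\ge L}Be^{-l/6}+LB'e^{-L/6}.$$
Choose $L$, independently of $f$ and $n$, so that this is at most $\varepsilon$. Applying (6) to the remaining terms gives
$$\mu_n^f\le\sum_{l<L}f^l_*\Bigg(\sum_{k<n}\ \sum_{\omega\in\mathcal P_k\text{ good}}\frac{w(\omega)}{4Cn}\,\eta_{k,\omega}\Bigg)+\rho,\qquad \eta_{k,\omega}=\frac{4C}r\,\ell_{G^k\omega}. \tag{9}$$

Take an integer $K\ge\max\{8C/r,\ 2\cdot5^L,\ 1/\kappa\}$; then also $K\ge L$. By (F1), a subarc of $G^k\omega$ is at most twice as long as its horizontal projection. Hence $\eta_{k,\omega}\in M_K$. For the same reason, integrating Lemma 6 along $G^k\omega$ gives (3). So $\eta_{k,\omega}\in U_K(f)$ for every good $\omega$.

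By Lemma 5, the coefficients $w(\omega)/(4Cn)$ in (9) add up to at most $1$. Assign the remaining probability to the zero measure. This defines a probability $P$ on $U_K(f)$ for which (4) holds. ∎

## 5. Proof of the theorem

Fix $f\in\mathcal{BC}$ and a limit point $\mu$ of the averages $\mu^f_n$. It is $f$-invariant. By Proposition 3 and Lemma 1, it is $(K(\varepsilon),\varepsilon)$-dominated for $f$ for every $\varepsilon>0$. By Lemma 2 and (F5), $\mu=\nu_f$. Thus
$$\nu_f\text{ is }(K(\varepsilon),\varepsilon)\text{-dominated for }f,\qquad\text{for all }f\in\mathcal{BC}\text{ and }\varepsilon>0. \tag{10}$$

Now let $f_n\to f$ in $\mathcal{BC}$, and let $\mu$ be any limit point of the measures $\nu_{f_n}$. It is $f$-invariant, because $f_n\to f$ uniformly on $D$. By (10) and Lemma 1, it is $(K(\varepsilon),\varepsilon)$-dominated for $f$ for every $\varepsilon>0$. By Lemma 2 and (F5) again, $\mu=\nu_f$. The space of probability measures on $D$ is compact, so $\nu_{f_n}\to\nu_f$. ∎

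## 6. Complement: continuity of the entropy

This section is not needed for the theorem. It recovers the result of [ACF2] for Hénon maps.

**Corollary.** *The map $f\mapsto h_{\nu_f}(f)$ is continuous on $\mathcal{BC}$.*

*Proof.* Let $\hat f$ be the map induced by $f$ on $\mathbb R^2\times\mathbb P^1$, where lines are represented by unit vectors. Put
$$H_K(f)=\bigcup_{l=0}^K\hat f^{\,l}\big\{(z,v)\in D\times\mathbb P^1:\ |Df^{-j}(z)v|\le Ke^{-j/K}\text{ for all }j\ge0\big\}.$$
These sets are compact. If $f_n\to f$, then limits of points of $H_K(f_n)$ lie in $H_K(f)$.

At $\nu_f$-almost every point, the Oseledets line $E^u$ is the only line contracted in the past. So the only lift of $\nu_f$ that can be carried by $\bigcup_KH_K(f)$ is its lift $\hat\nu_f$ to the graph of $E^u$.

Lift $\mu_n^f$ to the tangent lines of $W$. By (9) and Lemma 6, these lifts give mass at least $1-\varepsilon$ to $H_{K(\varepsilon)}(f)$, for every $\varepsilon$. The same holds for any of their limit points. Such a limit point projects to $\nu_f$ by §5, so it equals $\hat\nu_f$. Hence $\hat\nu_f(H_{K(\varepsilon)}(f))\ge1-\varepsilon$ for all $f\in\mathcal{BC}$.

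Let $f_n\to f$ in $\mathcal{BC}$. Any limit point of $\hat\nu_{f_n}$ then gives mass at least $1-\varepsilon$ to $H_{K(\varepsilon)}(f)$ for every $\varepsilon$, and it projects to $\nu_f$ by the theorem. So $\hat\nu_{f_n}\to\hat\nu_f$. The entropy formula for SRB measures [LS] states that
$$h_{\nu_f}(f)=\int\log|Df(z)v|\,d\hat\nu_f(z,v).$$
The integrand is jointly continuous in $(f,z,v)$, so the entropies converge. ∎
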